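\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tur}{tur}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\e{\epsilon}
\def\s{\sigma}
\def\vt{\vartheta}
\def\D{\Delta}
\def\La{\Lambda}
\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\cv{\mathcal V}
\def\bM{\mathbf M}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title[Moduli with bounded isomorphism number]{On the number of moduli of $p$-divisible groups with bounded isomorphism number}
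\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every isoclinic isogeny class and every $m$, we compute the dimension of the locus of $p$-divisible groups with isomorphism number at most $m$. We do the same for the isogeny cutoff and the minimal height, in mixed and in equal characteristic. The main ingredient is a sharp bound, valid for all Newton polygons, on the dimension of the variety of subgroups of a finite subgroup scheme. We also give a closed formula for the supersingular locus of the Siegel moduli space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $D$ be a $p$-divisible group of dimension $d \ge 1$ and codimension $c \ge 1$ over an algebraically closed field $\kk$ of characteristic $p$. Three integers measure the complexity of $D$. The {\it isomorphism number} $n_D$ and the {\it isogeny cutoff} $b_D$ are the first levels $n$ at which $D[p^n]$ determines $D$ up to isomorphism and up to isogeny, respectively. The {\it minimal height} $q_D$ is the distance from $D$ to the minimal group in its isogeny class. Traverso \cite{Tr} conjectured bounds for the first two. Nicole and Vasiu proved his bound for $b_D$ in \cite{NV2}, and his bound for $n_D$ in the supersingular case in \cite{NV1}. Vasiu \cite{Va2} identified $n_D$ with the level torsion of $D$ when $D$ is a direct sum of isoclinic groups. This was extended to all $D$ by Lau, Nicole and Vasiu \cite{LNV}, to $F$-crystals by Xiao \cite{X}, and to their equal characteristic analogues by Nie \cite{N1}. In \cite{LNV} one also finds the optimal bound $n_D \le \lfloor 2cd/(c+d) \rfloor$, and the theorem that the three invariants are lower semicontinuous when the Newton polygon is constant. So each of them stratifies every Newton stratum.

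These results, like the more recent ones of \cite{ABF} on unitary groups, tell us which values the invariants take. They do not tell us how many groups have a given value. The aim of this paper is to answer the second question for isoclinic groups, by computing the dimensions of the closed strata of all three stratifications. The dimension of the whole moduli space is known by the work of Li and Oort \cite{LO}, de Jong and Oort \cite{JO} and Viehmann \cite{Vi}, and Harashita \cite{H1}, \cite{H2} has studied strata of the supersingular locus that are defined by the $p$-kernel. We know of no earlier dimension formula for the strata of \cite{LNV}.

\subsection{}\label{def} Let $O$ be either the Witt ring $W(\kk)$, with $\e=p$, or the ring $\kk[[\e]]$. Let $\s$ be its Frobenius automorphism, which in the second case fixes $\e$ and raises coefficients to the $p$-th power. Put $h=c+d$ and $r=\gcd(c,d)$.

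Let $V$ be an $O[1/\e]$-vector space of dimension $h$, and $\phi$ a $\s$-linear automorphism of $V$ whose slopes lie in $[0,1]$ and add up to $d$. Put $\vt=\e\phi^{-1}$. A lattice $M \subset V$ is a {\it Dieudonn\'e lattice} if it is stable under $\phi$ and $\vt$. Then $\len (M/\phi M)=d$ and $\len(M/\vt M)=c$. The Dieudonn\'e lattices form a closed subset $X$ of the perfect affine Grassmannian of $V$ (see \cite{Zh}, \cite{BS}). For $O=W(\kk)$ it is the perfection of the reduced Rapoport--Zink space \cite[Proposition 3.11]{Zh}. For lattices $N' \subset N$ we put
$$X(N,N')=\{M \in X;\ N' \subset M \subset N\}.$$
A subset of $X$ is {\it bounded} if it lies in some $X(N,N')$. The dimension of a subset of $X$ is the supremum of the dimensions of the closures of its bounded subsets. The isomorphism classes in $X$ are the orbits of $\Aut(V,\phi)$, and each orbit meets a bounded set in finitely many points. Thus dimensions in $X$ are numbers of moduli.

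The {\it standard isocrystal} $V_{c,d}$ is spanned by vectors $e_i$, $i \in \ZZ$, subject to $e_{i+h}=\e e_i$, and has $\phi(e_i)=e_{i+d}$. Every isoclinic $V$ is isomorphic to it. Let $\La_x \subset V_{c,d}$ be the lattice spanned by the $e_i$ with $i \ge x$. A Dieudonn\'e lattice is {\it minimal} if it is isomorphic to a direct sum of lattices $\La_0$, for various $c,d \ge 0$.

For $M \in X$, let $n_M$ (resp.\ $b_M$) be the least $n \ge 1$ such that $(M,\gamma\phi)$ is isomorphic to $(M,\phi)$ (resp.\ has the same slopes) for all $\gamma \in GL(M)$ with $\gamma \equiv 1 \bmod \e^n$. Let $q_M$ be the least $n \ge 0$ such that $\e^n N \subset M \subset N$ for some minimal $N \in X$. For $O=W(\kk)$ these are the invariants of the corresponding $p$-divisible group; see \cite[Lemma 3.2.2]{Va1} and \cite[\S 2]{LNV}. We write $X^{n \le m}=\{M \in X;\ n_M \le m\}$, and define $X^{b \le m}$ and $X^{q \le m}$ in the same way.

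Following \cite{JO}, we call $\D \subset \ZZ$ a {\it semi-module} if it is bounded below, contains all large integers, and satisfies $\D+c \subset \D$ and $\D+d \subset \D$. We do not assume that $r=1$. Put
$$\cv(\D)=\{(a,a');\ a \in \D \setminus (\D+d),\ a' \in (\D-c) \setminus \D,\ a<a'\}.$$
For $L \in \ZZ_{\ge 0}$ we define the following maximum over a finite set:
$$T_{c,d}(L)=\max\{|\cv(\D)|;\ \D \text{ a semi-module with } \ZZ_{\ge L} \subset \D \subset \ZZ_{\ge 0}\}.$$

\subsection{} For $m \ge 1$ put
$$L^n_m=r \Bigl\lceil \frac{(m-1)h}{2r} \Bigr\rceil, \qquad L^b_m=(m-1)h+r, \qquad L^q_m=mh.$$
Our main theorem reads as follows.

\begin{theorem}\label{main}
Let $V$ be isoclinic and $m \ge 1$. Then
\begin{gather*}
\dim X^{n \le m}=T_{c,d}(L^n_m), \\
\dim X^{b \le m}=T_{c,d}(L^b_m), \qquad \dim X^{q \le m}=T_{c,d}(L^q_m).
\end{gather*}
\end{theorem}

Write $x_+=\max\{x,0\}$. The Tur\'an number
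$$\tur(g,m)=\binom{g}{2}-\sum_{k \ge 1}(g-km)_+$$
is the largest number of edges of an $m$-partite graph with $g$ vertices.

\begin{cor}\label{explicit}
Let $V$ be isoclinic.

(a) If $c=d=g$, then $X^{n \le m}$, $X^{b \le m}$ and $X^{q \le m}$ have dimensions $\tur(g,m)$, $\tur(g,2m)$ and $\tur(g,2m+1)$, respectively.

(b) For all $c$, $d$ and all $m \ge 2$ we have
$$\Bigl(1-\frac{2}{m-1}\Bigr)\frac{cd}{2}-h \le \dim X^{n \le m} \le \Bigl(1-\frac{1}{m}\Bigr)\frac{cd}{2}.$$
\end{cor}

For comparison, $\dim X=(cd-h+r)/2$ by \cite{Vi}. So for large $c$ and $d$, the condition $n_M \le m$ removes a fraction of order $1/m$ of the moduli.

\begin{rem}
Let $r=1$. The semigroup generated by $c$ and $d$ has conductor $(c-1)(d-1)$, and $L^n_m$ reaches this value exactly when $m \ge \lfloor 2cd/h \rfloor$. This is the optimal bound of \cite{LNV}. Traverso's original bound $n_M \le \min\{c,d\}$ first fails for $(c,d)=(6,2)$. There $\dim X=3$, and the groups which obey the bound form a locus of dimension $T_{6,2}(4)=2$.
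\end{rem}

The method also applies to polarized groups. Let $\mathcal S_g$ be the moduli space of principally polarized supersingular abelian varieties $A$ of dimension $g$ over $\kk$. Let $\mathcal S_g^{\le m}$ be the closed subset on which $A[p^\infty]$ has isomorphism number at most $m$.

\begin{theorem}\label{siegel}
For all $p$, $g$ and $m \ge 1$ we have
$$\dim \mathcal S_g^{\le m}=\Bigl\lfloor \frac{g^2}{4} \Bigr\rfloor-\sum_{k \ge 1} \Bigl\lceil \frac{(g-km)_+}{2} \Bigr\rceil.$$
\end{theorem}

For $m \ge g$ this is the dimension of $\mathcal S_g$ found in \cite{LO}. For $m=2$ it is the largest dimension of an Ekedahl--Oort stratum contained in $\mathcal S_g$; see \cite{H2}.

If $V$ is not isoclinic, we do not determine the exact dimensions. We only prove the following bound.

\begin{cor}\label{all}
Let $O=W(\kk)$ and let $V$ have any Newton polygon. Then $X^{n \le m} \subset X^{q \le m}$ and $\dim X^{q \le m} \le T_{c,d}(mh) \le \frac{m}{2m+1}cd$.
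\end{cor}

\subsection{} Theorem \ref{main} rests on two statements. The first one is an extremal property of the standard isocrystal.

\begin{theorem}\label{sub}
Let $V$ have any Newton polygon, and let $N' \subset N$ be lattices with $\len(N/N')=L$. Then $\dim X(N,N') \le T_{c,d}(L)$. Equality holds if $V=V_{c,d}$, $N=\La_0$ and $N'=\La_L$.
\end{theorem}

In particular, let $G$ be a subgroup scheme of order $p^L$ of any $p$-divisible group of dimension $d$ and codimension $c$. Then the variety of subgroup schemes of $G$ has dimension at most $T_{c,d}(L)$, and this is optimal for all $c$, $d$ and $L$. To prove the inequality we bound the Kodaira--Spencer map of a family by a Young diagram. A monotone iteration then turns the diagram into a semi-module.

The second statement relates the three invariants to the sets $X(N,N')$.

\begin{lemma}\label{window}
Let $V=V_{c,d}$, let $*$ be one of the letters $n$, $b$, $q$, and let $m \ge 1$.

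(a) We have $X(\La_0,\La_{L^*_m}) \subset X^{* \le m}$.

(b) Every bounded subset of $X^{* \le m}$ is covered by finitely many sets $X(N,N')$ with $\len(N/N') \le L^*_m$.
\end{lemma}

Part (a) is elementary. It is close to estimates in \cite{NV1} and \cite{LNV}, and for $*=n$, $c=d$ it is \cite[Corollary 3.2]{NV1}. Part (b) uses the level torsion, together with the fact that a generic point of a family and a distant Frobenius iterate of it behave like two independent points. It gives no control on $N$ and $N'$ beyond the length, and this is why we need Theorem \ref{sub} for arbitrary lattices.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{explicit}]
Lemma \ref{window}(a) and the case of equality in Theorem \ref{sub} give $\dim X^{* \le m} \ge T_{c,d}(L^*_m)$. The function $T_{c,d}$ is nondecreasing, so Lemma \ref{window}(b) and Theorem \ref{sub} give the opposite inequality. The corollary follows from Lemma \ref{values} below, since $(m-1)h/2 \le L^n_m \le (m-1)\max\{c,d\}$.
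\end{proof}

\section{Semi-modules}

We call $P: \ZZ \to \ZZ$ a {\it profile of width $L$} if $P(x)=0$ for $x \le 0$, and if $P(x+1)-P(x)$ lies in $\{0,1\}$ for all $x$ and equals $1$ for $x \ge L$. Put
$$A_P(x)=P(x)-P(x-d), \qquad B_P(x)=P(x+c)-P(x).$$
Let $R(P)$ be the set of pairs $(i,j)$ with $1 \le i \le d$ and $1 \le j \le c$ for which there is no $x$ with $A_P(x)<i$ and $j \le B_P(x)$. For a subset $\D \subset \ZZ$ that is bounded below we write $P_\D(x)=|\{y \in \D;\ y<x\}|$.

The iteration in the next proof inverts the sweep map on lattice paths. For this map and other ways of inverting it, see \cite{TW} and \cite{GMV}. What we need in addition is the comparison with $P$.

\begin{lemma}\label{iteration}
If $P$ is a profile of width $L$, then $|R(P)| \le T_{c,d}(L)$.
\end{lemma}

\begin{proof}
For $1 \le i \le d$ put $w_i=\max\{B_P(x);\ A_P(x)<i\}$. Then $0 \le w_1 \le \cdots \le w_d \le c$. So $I=\{i+w_i;\ 1 \le i \le d\}$ is a subset of $\{1,\dots,h\}$ with $d$ elements, and
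\begin{equation}\label{inv}
|R(P)|=\sum_{i=1}^d (c-w_i)=|\{(s,s');\ s \in I,\ s' \notin I,\ s<s' \le h\}|.
\end{equation}
For $k \in \ZZ$ put $\alpha(k)=|\{s \in I;\ s \le k\}|$, and define $\Psi(u,v)=u+\alpha(v-u)$. The increments of $\alpha$ are $0$ or $1$. Hence $\Psi$ is nondecreasing in both variables.

Let $A=A_P(x)$ and $B=B_P(x)$. Then $\alpha(A+B) \le A$. Indeed, this is clear if $A=d$, and otherwise the $(A+1)$-st element of $I$ is $A+1+w_{A+1}>A+B$. In other words,
\begin{equation}\label{super}
P(x) \ge \Psi(P(x-d),P(x+c)) \quad \text{for all } x \in \ZZ.
\end{equation}

Let $\ell=L-P(L)$. Let $\mathcal D$ be the set of all $\D \subset \ZZ$ which are bounded below and satisfy $\D+h \subset \D$ and $P_\D(x)=x-\ell$ for large $x$. For $\D \in \mathcal D$ write $\D \setminus (\D+h)=\{y_1<\cdots<y_h\}$. Then $(\D-c) \setminus (\D+d)$ consists of the numbers $y_s-c$. Define
$$\D'=(\D+d) \cup \{y_s-c;\ s \in I\}.$$
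We have $\D+d \subset \D' \subset \D-c$, and therefore $\D'+h \subset \D'$. The number of $s$ with $y_s-c<x$ is $P_\D(x+c)-P_\D(x-d)$. Hence
\begin{equation}\label{step}
P_{\D'}(x)=\Psi(P_\D(x-d),P_\D(x+c)).
\end{equation}
In particular $\D' \in \mathcal D$.

Put $\D_0=\ZZ_{\ge \ell}$, $\D_{k+1}=\D_k'$ and $P_k=P_{\D_k}$. Since $P_0(x)=(x-\ell)_+$, we have $P_0 \le P_1$ and $P_0 \le P$. By induction, (\ref{super}), (\ref{step}) and the monotonicity of $\Psi$ give $P_k \le P_{k+1} \le P$ for all $k$. But $P(x)=P_0(x)$ unless $0<x<L$. So the sequence $\D_k$ is eventually constant, and its limit $\D$ satisfies $\D=\D'$ and $\ZZ_{\ge L} \subset \D \subset \ZZ_{\ge 0}$. The equality $\D=\D'$ shows that $\D$ is a semi-module with
$$\D \setminus (\D+d)=\{y_s-c;\ s \in I\}, \qquad (\D-c) \setminus \D=\{y_s-c;\ s \notin I\}.$$
By (\ref{inv}) we get $|\cv(\D)|=|R(P)|$.
\end{proof}

\begin{lemma}\label{values}
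(a) We have $T_{g,g}((m-1)g)=\tur(g,m)$ for $m \ge 1$.

(b) For $L \ge 1$ we have
$$\frac{cd}{2}\Bigl(1-\frac{h}{L}\Bigr)-h \le T_{c,d}(L) \le \frac{cd}{2} \cdot \frac{L}{L+\max\{c,d\}}.$$
\end{lemma}

\begin{proof}
(a) The semi-modules in question are the sets $\D=\bigcup_{i=0}^{g-1}(a_i+g\ZZ_{\ge 0})$, where the $a_i$ are distinct modulo $g$ and $0 \le a_i<mg$. Here $(\D-g) \setminus \D$ consists of the numbers $a_j-g$. So we may identify
\begin{equation}\label{long}
\cv(\D)=\{(i,j);\ a_j-a_i>g\}.
\end{equation}
These pairs are the edges of an $m$-partite graph, whose parts are the fibres of $i \mapsto \lfloor a_i/g \rfloor$. Hence $|\cv(\D)| \le \tur(g,m)$. Equality holds for $a_i=gl_i+i$, where $l_0 \le \cdots \le l_{g-1}$ takes each value in $\{0,\dots,m-1\}$ either $\lfloor g/m \rfloor$ or $\lceil g/m \rceil$ times.

(b) The map $\D \mapsto \{x;\ L-1-x \notin \D\}$ shows that $T_{c,d}=T_{d,c}$. For the upper bound we may thus assume $c \ge d$. Let $\D$ be a semi-module with $\ZZ_{\ge L} \subset \D \subset \ZZ_{\ge 0}$ and let $P=P_\D$. Then $A_P(x)$ and $B_P(x)$ count the elements less than $x$ in $\D \setminus (\D+d)$ and in $(\D-c) \setminus \D$, respectively. Let $Q$ be the largest convex function on $\ZZ$ with $Q \le P$. Its slopes $\lambda_y=Q(y+1)-Q(y)$ are nondecreasing. They equal $0$ for $y<0$ and $1$ for $y \ge L$.

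For almost every $t \in (0,1)$ there is a unique $x$ with $\lambda_{x-1}<t<\lambda_x$. Then $Q(x)=P(x)$, so
$$A_P(x)<td, \qquad B_P(x) \ge \beta(t):=\lambda_x+\cdots+\lambda_{x+c-1}.$$
If $t<i/d$, the $i$-th element of $\D \setminus (\D+d)$ is therefore at least $x$, and it occurs in at most $c-\beta(t)$ pairs of $\cv(\D)$. Averaging over $(i-1)/d<t<i/d$ and summing over $i$, we get $|\cv(\D)| \le d\int_0^1 (c-\beta(t))\,dt$. The term $\lambda_y$ occurs in $\beta(t)$ if and only if $\lambda_{y-c}<t<\lambda_y$. Hence
$$\int_0^1 \beta(t)\,dt=\sum_y \lambda_y(\lambda_y-\lambda_{y-c})=\frac{c}{2}+\frac12\sum_y (\lambda_y-\lambda_{y-c})^2.$$
The differences $\lambda_y-\lambda_{y-c}$ add up to $c$ and vanish unless $0 \le y<L+c$. So the sum of their squares is at least $c^2/(L+c)$. This gives the upper bound.

For the lower bound, take $Q(x)=\int_{-\infty}^x \min\{1,y_+/L\}\,dy$. Then $P=\lceil Q \rceil$ is a profile of width $L$. If $A_P(x)<i$ and $j \le B_P(x)$, then
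$$\frac{j-1}{c}-\frac{i}{d}<\frac{Q(x+c)-Q(x)}{c}-\frac{Q(x)-Q(x-d)}{d} \le \frac{h}{2L},$$
because the derivative of $Q$ is $1/L$-Lipschitz. Put $\eta=\frac{h}{2L}+\frac1c+\frac1d$. It follows that the rectangles $[\frac{i-1}{d},\frac{i}{d}] \times [\frac{j-1}{c},\frac{j}{c}]$ with $(i,j) \in R(P)$ cover $\{(u,v) \in [0,1]^2;\ v-u \ge \eta\}$. This set has area at least $\frac12-\eta$. So $|R(P)| \ge cd(\frac12-\eta)$, and we conclude by Lemma \ref{iteration}.
\end{proof}

Each semi-module gives a family of Dieudonn\'e lattices. This is known; see \cite[\S 5]{JO}, \cite{Vi}, \cite{HV} and \cite{N2}. We include a short argument, which we shall reuse in \S\ref{pol}. For a lattice $M \subset V_{c,d}$ put $\D(M)=\{x;\ M \cap \La_x \neq M \cap \La_{x+1}\}$. Let $Y_\D$ be the set of lattices with $\D(M)=\D$. It is the orbit of the lattice $M_\D$ spanned by $\{e_i;\ i \in \D\}$ under the Iwahori subgroup that stabilizes all $\La_x$. So $Y_\D$ is the perfection of an affine space.

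\begin{lemma}\label{cell}
Let $V=V_{c,d}$ and let $\D$ be a semi-module. Then $\dim (X \cap Y_\D) \ge |\cv(\D)|$.
\end{lemma}

\begin{proof}
The map $M \mapsto \phi M$ is a morphism from $Y_\D$ to $Y'=Y_{\D+d}$. Put
$$C=\{(M,M') \in Y_\D \times Y';\ M' \subset M \subset \e^{-1}M'\}.$$
For $M' \in Y'$, the lattices $\La_x$ induce a complete decreasing flag on $\e^{-1}M'/M'$, with jumps indexed by $(\D-c) \setminus (\D+d)$. The fibre of $C$ over $M'$ consists of the subspaces whose set of jumps is $\D \setminus (\D+d)$. This is a Schubert cell of dimension $|\cv(\D)|$. The Iwahori subgroup is connected and acts transitively on $Y'$, so $C$ is irreducible of dimension $\dim Y'+|\cv(\D)|$. Now $X \cap Y_\D$ is the subset of $C$ on which $M'=\phi M$. It is defined by $\dim Y'$ equations and contains $M_\D$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{sub}}\label{ks}

Let $Z \subset X$ be closed, bounded and irreducible. In this section $M$ denotes a geometric generic point of $Z$. It is a Dieudonn\'e lattice over an algebraically closed extension $\Omega$ of $\kk$. A lattice is called {\it constant} if it comes from a lattice of $V$ by base change. We put $E=\vt M/\e M$ and $E'=M/\vt M$. These $\Omega$-vector spaces have dimensions $d$ and $c$. For a constant lattice $H$, let $S_H$ be the image of $M \cap H$ in $M/\e M$.

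\begin{lemma}\label{tangent}
There is a subspace $\Theta \subset \Hom(E,E')$ of dimension $\dim Z$ with the following property. For every constant lattice $H$, each $\theta \in \Theta$ maps $S_H \cap E$ into the image of $S_H$ in $E'$.
\end{lemma}

\begin{proof}
First let $O=W(\kk)$. We view $Z$ as an integral closed subscheme of the Rapoport--Zink space. Let $K$ be its function field, $C$ a Cohen ring of $K$, and $D$ the universal $p$-divisible group over $K$. The value of the contravariant Dieudonn\'e crystal of $D$ on $C$ is a free $C$-module $\bM$ with a connection $\nabla$. The universal quasi-isogeny identifies $\bM[1/p]$ with $V \otimes_O C$ in such a way that $V$ is horizontal. A lift of Frobenius to $C$ gives a flat map $C \to W(\Omega)$. Base change along this map turns $\bM$ into $M$, and the Hodge filtration $F \subset \bM/p\bM$ into $E$.

The connection induces the Kodaira--Spencer map
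$$\Der_\kk(K) \longrightarrow \Hom_K(F,(\bM/p\bM)/F).$$
This map is injective. Indeed, by Grothendieck--Messing theory \cite{Me}, a derivation in the kernel defines the trivial deformation of $D$ over the dual numbers. By the rigidity of quasi-isogenies it is then the zero tangent vector of the Rapoport--Zink space. Let $\Theta$ be the $\Omega$-span of the image. It has dimension $\dim_K \Der_\kk(K)=\dim Z$. For a lattice $H \subset V$, both $\bM$ and $H \otimes_O C$ are stable under $\nabla$. Hence so are their intersection and its image in $\bM/p\bM$. By flatness, the base change of this image is $S_H$. This proves the required property.

Now let $O=\kk[[\e]]$. The morphism $\phi: X \to X$ is a homeomorphism. We view $\phi^{-1}(Z)$ as an integral subvariety of the usual affine Grassmannian, with function field $K$ and generic lattice $\mathbf Q$ over $K[[\e]]$. Let $\bM$ be the $K[[\e]]$-span of $\phi(\mathbf Q)$. We may take for $M$ the base change of $\bM$, and then $\vt M$ is the base change of $\e\mathbf Q$. A derivation $\partial \in \Der_\kk(K)$ acts coefficientwise on $K((\e))$, and hence on $V \otimes K((\e))$. It kills $V$ and $\phi(\mathbf Q)$, so it preserves $\bM$ and every constant lattice. The induced linear map $\e\mathbf Q/\e\bM \to \bM/\e\mathbf Q$ vanishes only if $\partial \mathbf Q \subset \mathbf Q$. In that case $\partial$ is the zero tangent vector of the affine Grassmannian, so $\partial=0$. We conclude as before.
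\end{proof}

For a constant lattice $H$ put $f(H)=\len(M/(M \cap H))$ and
$$A(H)=f(H)-f(\phi^{-1}H), \qquad B(H)=f(\vt H)-f(H).$$

\begin{lemma}\label{rect}
For every constant lattice $H$ there are subspaces $U_H \subset E$ and $W_H \subset E'^*$, of dimensions $d-A(H)$ and $B(H)$, such that $\Theta$ annihilates $U_H \otimes W_H$.
\end{lemma}

\begin{proof}
For lattices $M_2 \subset M_1$, the cokernel of $M_1 \cap \vt H \to M_1/M_2$ has length
$$\len(M_1/(M_1 \cap \vt H))-\len(M_2/(M_2 \cap \vt H)).$$
Taking $(M_1,M_2)=(\vt M,\e M)$, we see that $U_H=S_{\vt H} \cap E$ has codimension $A(H)$ in $E$. Taking $(M_1,M_2)=(M,\vt M)$, we see that the image of $S_{\vt H}$ in $E'$ has codimension $B(H)$. Let $W_H$ be the annihilator of this image, and apply Lemma \ref{tangent}.
\end{proof}

The subspaces attached to different lattices need not be nested. We remove this difficulty by a degeneration, as in the proof of Gerstenhaber's theorem in \cite{DKK}.

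\begin{lemma}\label{borel}
Let $U_s \subset E$ and $W_s \subset E'^*$ be finitely many subspaces, and fix complete flags in $E$ and $E'^*$. Replace each $U_s$ and $W_s$ by the member of the flag that has the same dimension. Then $\dim \sum_s U_s \otimes W_s$ does not increase. If $U_s, W_s \subset E$, the same holds for the subspace $\sum_s U_s W_s$ of $\Sym^2 E$.
\end{lemma}

\begin{proof}
The dimension is a lower semicontinuous function on a product of Grassmannians. It is invariant under the Borel subgroup that stabilizes the flags. The closure of every orbit of this group contains a fixed point, and the only fixed point is the one given by the flags.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Let $Z$ be an irreducible component of $X(N,N')$. For any lattice $H$ put
$$\deg H=\len(N/(N \cap H))-\len(H/(N \cap H)).$$
Then $\deg \phi H=\deg H+d$ and $\deg \vt H=\deg H+c$. Define
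$$P(x)=\min\{f(H);\ H \text{ constant},\ \deg H=x\}.$$
Passing to a sublattice of colength one increases $f$ by $0$ or $1$, so $P(x+1)-P(x) \in \{0,1\}$. We have $f(H)=0$ for $H \supset N$, so $P(x)=0$ for $x \le 0$. Moreover $f(H) \ge \deg H-\deg M$, with equality for $H \subset N'$. So $P(x)=x-\deg M$ for $x \ge L$. Thus $P$ is a profile of width $L$.

Let $H_x$ be a constant lattice of degree $x$ with $f(H_x)=P(x)$. Since $f(\phi^{-1}H_x) \ge P(x-d)$ and $f(\vt H_x) \ge P(x+c)$, we have
$$A(H_x) \le A_P(x), \qquad B(H_x) \ge B_P(x).$$
Choose bases $v_1,\dots,v_d$ of $E$ and $v'_1,\dots,v'_c$ of $E'^*$. Apply Lemmas \ref{rect} and \ref{borel} to the lattices $H_x$, taking one $x$ for each value of the pair $(A_P(x),B_P(x))$. We find that the codimension of $\Theta$ is at least the number of tensors $v_i \otimes v'_j$ such that $i>A_P(x)$ and $j \le B_P(x)$ for some $x$. This number is $cd-|R(P)|$. By Lemma \ref{iteration},
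$$\dim Z=\dim \Theta \le |R(P)| \le T_{c,d}(L).$$

Finally let $V=V_{c,d}$. If $\ZZ_{\ge L} \subset \D \subset \ZZ_{\ge 0}$, then every lattice in $Y_\D$ lies between $\La_L$ and $\La_0$. So $\dim X(\La_0,\La_L) \ge T_{c,d}(L)$ by Lemma \ref{cell}.
\end{proof}

\section{Proof of Lemma \ref{window} and Corollary \ref{all}}

Until the proof of Corollary \ref{all} we take $V=V_{c,d}$. We also write $\s$ for the $\s$-linear automorphism of $V$ that fixes all $e_i$. It commutes with $\phi$, and $\phi^h=\e^d\s^h$. For $M \in X$ and $j \in \ZZ$ put
$$u_M(j)=\min\{u \in \ZZ;\ \e^u\phi^jM \subset M\}, \qquad \delta_M(j)=h\,u_M(j)+jd.$$
So $\delta_M(j)$ is the colength of $\e^{u_M(j)}\phi^jM$ in $M$. It is nonnegative and congruent to $jd$ modulo $h$.

\begin{lemma}\label{delta}
Let $M \in X$ and $m \ge 1$.

(a) We have $n_M \le m$ if and only if $\delta_M(j)+\delta_M(-j) \le mh$ for all $j$.

(b) If $b_M \le m$, then $\delta_M(j) \le mh$ for all $j \ge 1$.

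(c) If $q_M \le m$, then $\delta_M(j) \le mh$ for all $j$ divisible by $h$.
\end{lemma}

\begin{proof}
(a) By \cite[Theorem 1.3(b)]{Va2} and \cite[Theorem 1.3.2]{N1}, $n_M$ equals the level torsion of $M$. For isoclinic $M$ this is the least $m$ such that $\e^m\End(\phi^jM) \subset \End(M)$ for all $j \in \ZZ$. The smallest and the largest elementary divisor of $\phi^jM$ with respect to $M$ have valuations $-u_M(j)$ and $u_M(-j)$. So the inclusion holds if and only if $u_M(j)+u_M(-j) \le m$.

(b) We begin with a standard estimate (cf.\ \cite[Proposition 2.17]{RZ}). Let $\psi$ be a $\s$-linear endomorphism of $M$ which is isoclinic of slope $d/h$. Then $\tau=\e^{-d}\psi^h$ has slope $0$, so $\tilde M=\sum_{i \ge 0}\tau^iM$ is a lattice. The images of the partial sums in $\tilde M/\e\tilde M$ increase strictly until they fill this space. Hence $\tilde M=\sum_{0 \le i<h}\tau^iM \subset \e^{-dh}M$, and
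\begin{equation}\label{growth}
\psi^kM \subset \e^{kd/h-dh}M \quad \text{for all $k \ge 0$ divisible by $h$}.
\end{equation}

Fix $j \ge 1$. Choose $v \in M \setminus \e M$ and $\xi \in \Hom(M,O)$ such that $\xi(\phi^jv)$ has valuation $-u_M(j)$. Define $\nu \in \End(M)$ by $\nu(x)=\e^m\xi(x)v$. For $t \in \kk$, with multiplicative lift $[t] \in O$, put $\psi_t=(1+[t]\nu)\phi$. Since $b_M \le m$, every $\psi_t$ satisfies (\ref{growth}).

Let $k$ be a positive multiple of $hj$. For $S \subset \{0,\dots,k-1\}$ let $\chi_S=\chi_0\cdots\chi_{k-1}$, where $\chi_s=\nu\phi$ for $s \in S$ and $\chi_s=\phi$ otherwise. Then
$$\psi_t^k=\sum_S [t]^{\sum_{s \in S}p^s}\chi_S.$$
The exponents are distinct and less than $p^k$. We take $p^k$ distinct values of $t$ and invert the Vandermonde matrix over $O$. This gives $\chi_SM \subset \e^{kd/h-dh}M$ for every $S$. For $S=\{0,j,2j,\dots,k-j\}$ we have $\chi_S=(\nu\phi^j)^{k/j}$. This map multiplies $v$ by a scalar of valuation $(m-u_M(j))k/j$. Letting $k \to \infty$, we get $m-u_M(j) \ge jd/h$, as desired.

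(c) A minimal lattice $N$ satisfies $\phi^hN=\e^dN$. So if $\e^mN \subset M \subset N$ and $h$ divides $j$, then $\e^{m-jd/h}\phi^jM \subset \e^mN \subset M$.
\end{proof}

\begin{lemma}\label{indep}
Let $Z \subset X$ be closed, bounded, irreducible and defined over a finite field. Let $N$ be the sum and $N'$ the intersection of all $M \in Z(\kk)$, and put $L=\len(N/N')$. If $|j|$ is sufficiently large, then $\delta_M(j) \ge L$ for all $M$ in a dense open subset of $Z$, which may depend on $j$.
\end{lemma}

\begin{proof}
Choose a multiple $s$ of $h$ such that $Z$ is defined over $\FF_{p^s}$. We claim that a proper closed subset $B \subset Z \times Z$ contains the graph of $\s^{sk}$ for only finitely many $k \in \ZZ$. Indeed, let $z=(z_1,\dots,z_t)$ be a transcendence basis of the function field of $Z$ over $\FF_{p^s}$. As $\dim B<2t$, there is a nonzero polynomial $F$ in $2t$ variables such that $F(z(M),z(M'))=0$ at all points $(M,M') \in B$ where this expression is defined. If $k>0$ and $B$ contains the graph of $\s^{sk}$, then the polynomial $F(z,z^{p^{sk}})$ is zero. This is impossible once $p^{sk}>\deg F$. For $k<0$ we exchange the two factors.

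For $0 \le i<s$ let $u_i$ be the largest integer with $hu_i+id<L$. Put
$$B_i=\{(M,M') \in Z \times Z;\ \e^{u_i}\phi^iM' \subset M\}.$$
This set is closed. If it were all of $Z \times Z$, we would have $\e^{u_i}\phi^iN \subset N'$, and comparing lengths would give $hu_i+id \ge L$. So it is a proper subset. Now write $j=i+sk$. Since $\phi^j=\e^{skd/h}\phi^i\s^{sk}$, we have $\delta_M(j)<L$ if and only if $(M,\s^{sk}M) \in B_i$. The lemma follows from the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{window}]
Let $\<L\>_j$ be the least integer which is at least $L$ and congruent to $jd$ modulo $h$. It depends only on $j$ modulo $h$. We first show that
\begin{equation}\label{round}
\<L\>_j+\<L\>_{-j} \le mh \text{ for all } j \iff L \le L^n_m.
\end{equation}
Let $m=2k+1$, so that $L^n_m=kh$. If $L \le kh$, the sum is at most $(2k+1)h$. If $L>kh$, the sum for $j=0$ is at least $(2k+2)h$.

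Let $m=2k$ and put $\rho=r\lfloor h/(2r) \rfloor$, so that $L^n_m=kh-\rho$. The classes of $jd$ modulo $h$ are represented by the multiples $x$ of $r$ with $|x| \le \rho$. If $L \le kh-\rho$, then $\<L\>_{\pm j} \le kh \pm x$, and the sum is at most $2kh$. If $L>kh-\rho$, choose $j$ with $jd \equiv \rho$. Since $kh-\rho \ge (k-1)h+\rho$, we get $\<L\>_j \ge kh+\rho$ and $\<L\>_{-j} \ge (k+1)h-\rho$. This proves (\ref{round}).

(a) Let $L=L^*_m$ and $M \in X(\La_0,\La_L)$. The case $*=q$ is clear. Since $\e^u\phi^j\La_0=\La_{hu+jd}$, we have $\delta_M(j) \le \<L\>_j$. So the case $*=n$ follows from (\ref{round}) and Lemma \ref{delta}(a).

Let $*=b$ and let $x$ be a multiple of $r$. There is an integer $u$ with $L \le x+uh \le L+h-r=mh$. Then $\e^u\La_x \subset M$, and so
$$\e^m\End(M)\La_x \subset \e^{m-u}\La_0 \subset \La_x.$$
Hence every $\gamma \in GL(M)$ with $\gamma \equiv 1 \bmod \e^m$ satisfies $\gamma\La_x=\La_x$. As $r$ divides $d$, we get $(\gamma\phi)^h\La_0=\e^d\La_0$. Thus $\gamma\phi$ is isoclinic, and $b_M \le m$.

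(b) Let $Y \subset X$ be the set defined by the inequalities on $\delta_M$ in the relevant part of Lemma \ref{delta}. It contains $X^{* \le m}$. The functions $M \mapsto \delta_M(j)$ are lower semicontinuous and $\s$-invariant, so $Y$ is closed and $\s$-stable. For $a \ge 0$, the set $Y \cap X(\e^{-a}\La_0,\e^a\La_0)$ has finitely many irreducible components. They are permuted by $\s$, so each of them is defined over a finite field. Let $Z$ be one of them, and let $N$, $N'$ and $L$ be as in Lemma \ref{indep}. Then $Z \subset X(N,N')$, and it remains to show that $L \le L^*_m$.

By Lemma \ref{indep}, for every large $j$ there is an $M \in Z$ with $\delta_M(j) \ge \<L\>_j$ and $\delta_M(-j) \ge \<L\>_{-j}$. For $*=n$ we conclude by (\ref{round}). For $*=b$ we choose $j$ with $jd \equiv r \bmod h$. Then $\<L\>_j \le mh$ gives $L \le (m-1)h+r$. For $*=q$ we choose $j$ divisible by $h$ and get $L \le mh$.
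\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
We use that a Dieudonn\'e lattice is minimal if and only if its endomorphism ring is a maximal order \cite[\S 2]{LNV}. Let $n_M \le m$. Put $\mathcal A=\End(M,\phi)$, and let $\mathcal A' \supset \mathcal A$ be a maximal order of $\End(V,\phi)$. By \cite[Theorem 1.6]{LNV} the level torsion of $M$ is at most $m$. Hence, for $y \in p^m\End(M)$, the slope zero component $y_0$ of $y$ lies in the $W(\kk)$-span of $\mathcal A$. For $x \in \mathcal A'$ it follows that $\tr(xy)=\tr(xy_0) \in W(\kk)$. As $\End(M)$ is self-dual for the trace form, we get $p^m\mathcal A' \subset \End(M)$. So $N=\mathcal A'M$ is a minimal Dieudonn\'e lattice with $p^mN \subset M \subset N$. This shows that $q_M \le m$.

The condition $q_M \le m$ is closed by \cite[Theorem 1.1(c)]{LNV}. Let $M$ now be a geometric generic point of an irreducible component $Z$ of $X^{q \le m}$. Then $p^mN \subset M \subset N$ for some minimal $N$. The minimal lattices form one orbit of $\Aut(V,\phi)$, and this group does not change under extension of the algebraically closed base field. So $N$ is constant and $Z \subset X(N,p^mN)$. We conclude by Theorem \ref{sub} and Lemma \ref{values}(b), noting that $mh \le 2m\max\{c,d\}$.
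\end{proof}

\section{Proof of Theorem \ref{siegel}}\label{pol}

Let $O=W(\kk)$ and $V=V_{g,g}$. We equip $V$ with a symplectic form such that $(\phi x,\phi y)=p\,\s(x,y)$. Such a form is unique up to $\Aut(V,\phi)$. Let $X_{\rm sd} \subset X$ be the closed subset of self-dual lattices. By the uniformization theorem \cite[Theorem 6.30]{RZ},
$$\dim \mathcal S_g^{\le m}=\dim (X_{\rm sd} \cap X^{n \le m}).$$
We shall use the identity $\sum_{k=1}^{g-1}\lceil (g-k)/2 \rceil=\lfloor g^2/4 \rfloor$.

\begin{proof}[Proof of the upper bound]
Let $M \in X_{\rm sd} \cap X^{n \le m}$. The dual of $p^u\phi^jM$ is $p^{-u-j}\phi^jM$. So $p^u\phi^jM \subset M$ if and only if $p^{u+j}\phi^{-j}M \subset M$. This means that $\delta_M(j)=\delta_M(-j)$, and Lemma \ref{delta}(a) gives $\delta_M(j) \le mg$. Since $\delta_M(j) \equiv jg \bmod 2g$, we even have $\delta_M(j) \le (m-1)g$ for $j \equiv m-1 \bmod 2$. As $\phi^2=p\s^2$, this says that
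\begin{equation}\label{hull}
\phi^{m-1}\s^{2i}M \subset M \quad \text{for all } i \in \ZZ.
\end{equation}

Now let $Z$ be an irreducible component of $X_{\rm sd} \cap X^{n \le m}$. We use the notation of \S\ref{ks}. The conditions (\ref{hull}) are closed, so they hold for the geometric generic point $M$. The lattice $N=\sum_i \s^{2i}M$ is stable under $\s^2$. So it is constant, and $\phi N=\vt N$. Moreover $\phi^{m-1}N \subset M \subset N$. Put $H_i=\phi^iN$ and $w_i=f(H_{i+1})-f(H_i)$. Then
$$w_{-1}=0, \qquad w_{m-1}=g, \qquad A(H_i)=w_{i-1}, \qquad B(H_i)=w_i.$$

The symplectic form identifies $E'^*$ with $E$. It is horizontal, so the elements of $\Theta$ are symmetric bilinear forms on $E$, that is, linear forms on $\Sym^2E$. Let $v_1,\dots,v_g$ be a basis of $E$. By Lemmas \ref{rect} and \ref{borel}, $\dim Z$ is at most the number of quadratic monomials which cannot be written as $v_\alpha v_\beta$ with $\alpha \le g-w_{i-1}$ and $\beta \le w_i$ for some $0 \le i<m$.

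Let $v_\alpha v_\beta$ be such a monomial, and let $i \ge 0$ be minimal with $w_i \ge \beta$. Then $g-\alpha<w_{i-1}<\beta$, and in particular $i \ge 1$. So the interval of integers $J=[g-\alpha+1,\beta-1] \subset [1,g-1]$ meets $\{w_0,\dots,w_{m-2}\}$. Exchanging $\alpha$ and $\beta$ replaces $J$ by $g-J$, so $g-J$ meets this set too. The monomial is determined by the orbit $\{J,g-J\}$.

For $1 \le k<g$ there are $g-k$ subintervals of $[1,g-1]$ with $k$ elements, and they form $\lceil (g-k)/2 \rceil$ orbits. At most $k(m-1)$ of them meet $\{w_0,\dots,w_{m-2}\}$. So at least $(g-km)_+$ of them miss this set, and these lie in at least $\lceil (g-km)_+/2 \rceil$ orbits. Summing over $k$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $L$ be the largest even integer with $L \le (m-1)g$, and put $\kappa=L+2g-1$. The maps $i \mapsto i+g$ and $i \mapsto \kappa-i$ are commuting involutions of $\ZZ/2g\ZZ$ without fixed points. The ring $W(\FF_{p^2})$ contains a unit $\zeta$ with $\s(\zeta)=-\zeta$. Hence we can choose units $\zeta_i \in W(\FF_{p^2})$, for $i \in \ZZ/2g\ZZ$, such that $\zeta_{i+g}=\s(\zeta_i)$ and $\zeta_{\kappa-i}=-\zeta_i$. We take the symplectic form with
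$$(e_i,e_j)=\zeta_i\,p^{(i+j-\kappa)/2g} \quad \text{if } i+j \equiv \kappa \bmod 2g,$$
and $(e_i,e_j)=0$ otherwise. The dual of $\La_x$ is then $\La_{L-x}$.

Let $0 \le a_0<\cdots<a_{g-1}$ be integers which are distinct modulo $g$ and satisfy
\begin{equation}\label{sym}
a_i+a_{g-1-i}=L+g-1.
\end{equation}
Put $\D=\bigcup_i(a_i+g\ZZ_{\ge 0})$. Then $\ZZ_{\ge L} \subset \D \subset \ZZ_{\ge 0}$, so $X \cap Y_\D \subset X^{n \le m}$ by Lemma \ref{window}(a). Moreover $x \in \D$ if and only if $L-1-x \notin \D$, so $M_\D$ is self-dual.

We repeat the proof of Lemma \ref{cell} with the Iwahori subgroup of the symplectic group. The orbits of $M_\D$ and $\phi M_\D$ are again perfections of affine spaces. The fibres of $C$ are now Schubert cells of a Lagrangian Grassmannian. The form on $p^{-1}M'/M'$ pairs the jump $a_i$ with the jump $a_{g-1-i}-g$. So the dimension of these cells is the number of orbits of the involution $(i,j) \mapsto (g-1-j,g-1-i)$ on the set (\ref{long}). This number is therefore a lower bound for $\dim(X_{\rm sd} \cap Y_\D)$.

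The pairs $(i,j)$ with $0 \le i<j<g$ form $\lfloor g^2/4 \rfloor$ orbits. Call such a pair {\it short} if $a_j-a_i \le g$. It remains to choose the $a_i$ so that, for each $k \ge 1$, the short pairs with $j-i=k$ form $\lceil (g-km)_+/2 \rceil$ orbits.

Suppose that $(m-1)g$ is even. Then we can cut $\{0,\dots,g-1\}$ into consecutive blocks, possibly empty, of sizes $g_0,\dots,g_{m-1} \in \{\lfloor g/m \rfloor,\lceil g/m \rceil\}$ with $g_l=g_{m-1-l}$. Put $a_i=gl+i$ for $i$ in the block with number $l$. Then (\ref{sym}) holds, and a pair is short if and only if it lies in one block. There are $\sum_l(g_l-k)_+=(g-km)_+$ short pairs with $j-i=k$, and at most one of them is fixed by the involution. So the number of orbits is as required.

Suppose finally that $m=2u$ and $g=2s-1$, so that $L+g-1=mg-2$. Cut $\{0,\dots,s-1\}$ into consecutive blocks with numbers $0,\dots,u-1$ and sizes in $\{\lfloor s/u \rfloor,\lceil s/u \rceil\}$, the last block being nonempty. For $i<s-1$ in the block with number $l$, put $a_i=gl+i$. Put $a_{s-1}=ug-1$, and define the remaining $a_i$ by (\ref{sym}). The residues modulo $g$ are $0,\dots,s-2$, then $g-1$, and then $s-1,\dots,g-2$. So they are distinct. If $i<s-1<j$, then
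$$a_j-a_i \ge mg-2-2((u-1)g+s-2)=g+1.$$
A pair with $j \le s-1$ is short if and only if it lies in one block. Hence each orbit of short pairs contains exactly one pair that lies in a block. For $j-i=k$ the number of these pairs is $(s-ku)_+=\lceil (g-km)_+/2 \rceil$. This completes the proof.
\end{proof}

\begin{thebibliography}{GMV}

\bibitem[A+]{ABF} E. Andrews, D. Bhamidipati, M. Fox, H. Goodson, S. R. Groen and S. Nair, \emph{Analogues of Traverso's isogeny conjecture for some unitary $p$-divisible groups}, arXiv:2507.19708.

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[DKK]{DKK} J. Draisma, H. Kraft and J. Kuttler, \emph{Nilpotent subspaces of maximal dimension in semi-simple Lie algebras}, Compos. Math. 142 (2006).

\bibitem[GMV]{GMV} E. Gorsky, M. Mazin and M. Vazirani, \emph{Rational Dyck paths in the non relatively prime case}, arXiv:1703.02668.

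\bibitem[HV]{HV} P. Hamacher and E. Viehmann, \emph{Irreducible components of minuscule affine Deligne--Lusztig varieties}, Algebra Number Theory 12 (2018).

\bibitem[H1]{H1} S. Harashita, \emph{The $a$-number stratification on the moduli space of supersingular abelian varieties}, J. Pure Appl. Algebra 193 (2004).

\bibitem[H2]{H2} S. Harashita, \emph{Ekedahl--Oort strata contained in the supersingular locus and Deligne--Lusztig varieties}, J. Algebraic Geom. 19 (2010).

\bibitem[JO]{JO} A. J. de Jong and F. Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. 13 (2000).

\bibitem[LNV]{LNV} E. Lau, M.-H. Nicole and A. Vasiu, \emph{Stratifications of Newton polygon strata and Traverso's conjectures for $p$-divisible groups}, Ann. of Math. 178 (2013); arXiv:0912.0506.

\bibitem[LO]{LO} K.-Z. Li and F. Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.

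\bibitem[Me]{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[NV1]{NV1} M.-H. Nicole and A. Vasiu, \emph{Minimal truncations of supersingular $p$-divisible groups}, Indiana Univ. Math. J. 56 (2007).

\bibitem[NV2]{NV2} M.-H. Nicole and A. Vasiu, \emph{Traverso's isogeny conjecture for $p$-divisible groups}, Rend. Semin. Mat. Univ. Padova 118 (2007).

\bibitem[N1]{N1} S. Nie, \emph{On isomorphism numbers of ``$F$-crystals''}, arXiv preprint, March 2014.

\bibitem[N2]{N2} S. Nie, \emph{Semi-modules and irreducible components of affine Deligne--Lusztig varieties}, arXiv:1802.04579.

\bibitem[RZ]{RZ} M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton University Press, 1996.

\bibitem[TW]{TW} H. Thomas and N. Williams, \emph{Sweeping up zeta}, Selecta Math. 24 (2018).

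\bibitem[Tr]{Tr} C. Traverso, \emph{Specializations of Barsotti--Tate groups}, Symposia Mathematica XXIV, Academic Press, 1981.

\bibitem[Va1]{Va1} A. Vasiu, \emph{Crystalline boundedness principle}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).

\bibitem[Va2]{Va2} A. Vasiu, \emph{Reconstructing $p$-divisible groups from their truncations of small level}, Comment. Math. Helv. 85 (2010).

\bibitem[Vi]{Vi} E. Viehmann, \emph{Moduli spaces of $p$-divisible groups}, J. Algebraic Geom. 17 (2008).

\bibitem[X]{X} X. Xiao, \emph{Subtle invariants of $F$-crystals}, arXiv:1311.4009.

\bibitem[Zh]{Zh} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}

\end{document}
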